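# Extended Bounded Response LTL Synthesis through Invariants and Shift Registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended Bounded Response LTL (LTL$_{\mathsf{EBR}}$) is a safety logic whose formulas can be compiled into deterministic symbolic automata without enumerating states. Cimatti, Geatti, Gigante, Montanari, and Tonetta obtained automata of size $O(n^3 M^{\log_2 n+1})$, where $n$ is the size of the formula and $M$ its largest constant. They deduced that realizability is in 2EXPTIME, and in EXPTIME for formulas without constants.

We give a short, self-contained proof of these results. A single top-down pass turns the specification into an invariant, which is then evaluated by one shift register per subformula. The proof needs neither pastification nor canonization, and it lowers the size of the automaton to $O(n^2M)$.

## I. Introduction

Reactive synthesis asks for a controller that meets a temporal specification whatever its environment does. For Linear Temporal Logic (LTL), deciding whether such a controller exists is 2EXPTIME-complete [1], [2]. The standard algorithms spend much of their effort on determinizing automata, which has motivated the search for fragments whose deterministic automata can be written down directly.

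Maler, Nickovic, and Pnueli [3] handled bounded response properties by *pastification*, which rewrites a bounded future formula as a past formula to be evaluated later. Cimatti et al. [4] added unbounded *globally* and *release* operators, obtaining LTL$_{\mathsf{EBR}}$ (see also the journal version [5]). Their translation pastifies the bounded subformulas, reaches a canonical form by eight rewriting rules, and builds a monitor for each shape of canonical formula. The same canonical form underlies their later study of expressiveness [6]. Arteche and Hermo [7, Prop. 10] gave a short proof of the EXPTIME bound for the subfragment with one *globally* operator and otherwise only *next* operators.

In this paper, we reprove the translation and complexity theorems of [4] for the whole logic, in two steps:

1. We describe by a formula the positions at which each subformula *is required to hold*. This removes all unbounded future operators except one outermost *globally*.
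2. We evaluate the remaining formula with a fixed delay, using shift registers.

Both steps have precedents. Passing an activation condition down a formula is familiar from hardware verification [8], [9]. Our treatment of disjunction is a standard identity for safety formulas [10]. Delayed evaluation of bounded future formulas appears in [3], in the stream language Lola [11], and, closest to our second step, in the monitor circuits of Finkbeiner and Kuhtz [12]. The update for *since* is the usual one [13]. Our contribution is to show that these ideas, applied in this order, replace all of the machinery of [4] and give a better bound. None of the cited results is used in the proofs.

## II. Preliminaries

Fix a finite set $\Sigma$ of propositions. Formulas are built from $\top$ and $p\in\Sigma$ with $\neg$, $\lor$, and the temporal operators below. They are evaluated at positions $i\ge0$ of words $\sigma=\sigma_0\sigma_1\cdots\in(2^\Sigma)^\omega$. A proposition $p$ holds at $i$ iff $p\in\sigma_i$, and the Boolean operators have their usual meaning.

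| Formula | Holds at $i$ iff |
|---|---|
| $\mathsf X\beta$ | $\beta$ holds at $i+1$ |
| $\mathsf Y\beta$ | $i>0$ and $\beta$ holds at $i-1$ |
| $\beta\,\mathsf S\,\gamma$ | $\gamma$ holds at some $j\in[0,i]$, and $\beta$ holds throughout $(j,i]$ |
| $\beta\,\mathsf U\,\gamma$ | $\gamma$ holds at some $j\ge i$, and $\beta$ holds throughout $[i,j)$ |
| $\beta\,\mathsf U^{[a,b]}\gamma$ | $\gamma$ holds at some $j\in[i+a,i+b]$, and $\beta$ holds throughout $[i,j)$ |

The numbers $a,b\in\mathbb N$ are called *constants*. We assume $a\le b$, since otherwise the formula can be replaced by $\bot=\neg\top$. Besides $\land$, $\to$, and $\leftrightarrow$, we use the abbreviations

$$\beta\,\mathsf R\,\gamma=\neg(\neg\beta\,\mathsf U\,\neg\gamma),\quad \mathsf G\gamma=\bot\,\mathsf R\,\gamma,\quad \mathsf H\gamma=\neg(\top\,\mathsf S\,\neg\gamma),\quad \mathsf F^{[a,b]}\gamma=\top\,\mathsf U^{[a,b]}\gamma.$$

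We write $\sigma,i\models\phi$ when $\phi$ holds at $i$. The *language* of $\phi$ is $\mathcal L(\phi)=\{\sigma:\sigma,0\models\phi\}$, and $\phi\equiv\phi'$ means $\mathcal L(\phi)=\mathcal L(\phi')$.

### Symbolic automata and realizability

**Definition 1 (Deterministic SSA).** A *deterministic symbolic safety automaton* (SSA) consists of:

- a finite set $V$ of Boolean state variables, whose valuations are the *states*;
- an initial condition, which is a Boolean formula satisfied by exactly one state;
- a transition relation $\bigwedge_{x\in V}(x'\leftrightarrow\mathrm{next}(x))$, where each $\mathrm{next}(x)$ is a Boolean formula over $V\cup\Sigma$;
- a safety condition, which is a Boolean formula over $V$.

The *run* $s_0s_1\cdots$ on $\sigma$ starts in the initial state, and $s_{t+1}(x)$ is the value of $\mathrm{next}(x)$ under $s_t$ and $\sigma_t$. The word is *accepted* if every $s_t$ satisfies the safety condition. The *size* of the automaton is the total number of symbols in its formulas, written out without sharing.

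**Definition 2 (Realizability).** Let $\Sigma$ be partitioned into controllable propositions $\mathcal C$ and uncontrollable ones $\mathcal U$. In round $t$, Environment picks $u_t\subseteq\mathcal U$, and Controller answers with $c_t=g(u_0\cdots u_t)\subseteq\mathcal C$, where $g$ is its *strategy*. A formula $\phi$ is *realizable* if some $g$ ensures $(u_t\cup c_t)_{t\ge0}\in\mathcal L(\phi)$ for all choices of Environment.

## III. Extended Bounded Response LTL

**Definition 3 (LTL$_{\mathsf{EBR}}$ [4]).** The formulas $\chi$ of the logic are generated by three layers:

$$\begin{aligned}
\psi&::=\top\mid p\mid\neg\psi\mid\psi\lor\psi\mid\mathsf X\psi\mid\psi\,\mathsf U^{[a,b]}\psi&&\text{(bounded layer)}\\
\phi&::=\psi\mid\phi\land\phi\mid\mathsf X\phi\mid\mathsf G\phi\mid\psi\,\mathsf R\,\phi&&\text{(future layer)}\\
\chi&::=\phi\mid\chi\land\chi\mid\chi\lor\chi&&\text{(Boolean layer)}
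\end{aligned}$$

Since $\mathsf G\phi$ is $\bot\,\mathsf R\,\phi$, it needs no separate treatment. If a formula has several derivations, we fix one of them. Throughout, $n$ is the number of nodes in the syntax tree of $\chi$, and $M$ is the maximum of $1$ and the constants of $\chi$.

### An example

The formula

$$p\;\mathsf R\;\mathsf X\big(q\;\mathsf R\;\mathsf F^{[0,k]}r\big)$$

demands that $\mathsf F^{[0,k]}r$ hold at certain positions. Whether a position is one of them depends only on earlier values of $p$ and $q$. Once this is known, the demand can be checked by waiting $k$ steps. The next section makes these two observations general.

## IV. From LTL$_{\mathsf{EBR}}$ to deterministic symbolic safety automata

The translation passes through one intermediate class of formulas.

**Definition 4 (Invariants).** A formula has *finite horizon* if it is built from $\top$ and propositions using $\neg,\lor,\mathsf X,\mathsf U^{[a,b]},\mathsf Y,\mathsf S$, nested in any way. An *invariant* is a formula $\mathsf G\theta$ where $\theta$ has finite horizon.

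### A. From LTL$_{\mathsf{EBR}}$ to invariants

Read $\mathsf G(\alpha\to\phi)$ as "$\phi$ is required wherever the *trigger* $\alpha$ holds". We remove the operators of $\phi$ from the outside in, updating the trigger as we go.

**Definition 5 (Trigger propagation).** For $\alpha$ of finite horizon and $\phi$ in the future layer, define the finite-horizon formula $P(\alpha,\phi)$ as follows, where $\psi$ is in the bounded layer:

$$\begin{aligned}
P(\alpha,\psi)&=\alpha\to\psi,\\
P(\alpha,\phi_1\land\phi_2)&=P(\alpha,\phi_1)\land P(\alpha,\phi_2),\\
P(\alpha,\mathsf X\phi)&=P(\mathsf Y\alpha,\phi),\\
P(\alpha,\psi\,\mathsf R\,\phi)&=P\big((\mathsf Y\neg\psi)\,\mathsf S\,\alpha,\ \phi\big).
\end{aligned}$$

For $\chi$ in the Boolean layer, define the finite-horizon formula $\Theta(\chi)$ by

$$\begin{aligned}
\Theta(\phi)&=P(\neg\mathsf Y\top,\phi),\\
\Theta(\chi_1\land\chi_2)&=\Theta(\chi_1)\land\Theta(\chi_2),\\
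\Theta(\chi_1\lor\chi_2)&=\mathsf H\Theta(\chi_1)\lor\mathsf H\Theta(\chi_2).
\end{aligned}$$

On the example of Sec. III, $\Theta$ returns

$$\Big((\mathsf Y\neg q)\ \mathsf S\ \mathsf Y\big((\mathsf Y\neg p)\ \mathsf S\ \neg\mathsf Y\top\big)\Big)\to\mathsf F^{[0,k]}r.$$

**Proposition 1.** Every LTL$_{\mathsf{EBR}}$ formula satisfies $\chi\equiv\mathsf G\,\Theta(\chi)$. The formula $\Theta(\chi)$ has $O(n)$ distinct subformulas, and its constants are those of $\chi$.

*Proof.* We first show, by induction on $\phi$ and for all $\alpha$, that

$$\mathsf G(\alpha\to\phi)\equiv\mathsf G\,P(\alpha,\phi).\tag{1}$$

The base case holds by definition, and the case of $\land$ holds because $\mathsf G$ distributes over $\land$. The other two cases follow from the induction hypothesis and the equivalences

$$\mathsf G(\alpha\to\mathsf X\phi)\equiv\mathsf G(\mathsf Y\alpha\to\phi),\tag{2}$$

$$\mathsf G\big(\alpha\to(\psi\,\mathsf R\,\phi)\big)\equiv\mathsf G\big(((\mathsf Y\neg\psi)\,\mathsf S\,\alpha)\to\phi\big).\tag{3}$$

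Both sides of (2) say that $\phi$ holds at $i+1$ whenever $\alpha$ holds at $i$. Both sides of (3) say that $\phi$ holds at $j$ whenever, for some $i\le j$, $\alpha$ holds at $i$ and $\psi$ fails throughout $[i,j)$. For the right-hand side, note that $\psi$ fails throughout $[i,j)$ iff $\mathsf Y\neg\psi$ holds throughout $(i,j]$. This proves (1).

We now argue by induction on $\chi$. Since $\neg\mathsf Y\top$ holds exactly at position $0$, (1) gives $\phi\equiv\mathsf G\,\Theta(\phi)$. Conjunction is handled as before. For disjunction, we use

$$\mathsf G\theta_1\lor\mathsf G\theta_2\equiv\mathsf G(\mathsf H\theta_1\lor\mathsf H\theta_2).$$

Indeed, each side is false iff some finite prefix contains both a position where $\theta_1$ fails and a position where $\theta_2$ fails.

Finally, the recursion makes one call for each node of the two upper layers in the derivation of $\chi$, hence $O(n)$ calls. Each call puts a bounded number of operators, none with a constant, on top of subformulas of $\chi$ and formulas already built. So $\Theta(\chi)$ is produced as a directed acyclic graph with $O(n)$ nodes. ∎

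### B. From invariants to deterministic SSA

The automaton stores the recent truth values of each subformula in a shift register. Each subformula runs at least $M+1$ steps behind its operands, so all the values it needs are already stored when it is evaluated.

Let $\theta$ have finite horizon, $m$ distinct subformulas, and constants at most $M$, where $M\ge1$. Let $\Phi$ consist of $\top$ and the subformulas of $\theta$. For $\alpha\in\Phi$, put

$$d(\alpha)=(M+1)\cdot\mathrm{height}(\alpha),\qquad D=d(\theta)+1,$$

where the height is that of the syntax tree, and $\top$ and propositions have height $0$. The automaton $\mathcal A(\theta)$ is defined as follows.

- *Variables.* There is a variable $x_\alpha^j$ for each $\alpha\in\Phi$ and $d(\alpha)<j\le D$. Its intended meaning is "$\alpha$ held $j$ steps ago".
- *Initial state.* All variables are false.
- *Transition relation.* Each register shifts and receives a new entry $e_\alpha$:
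$$\mathrm{next}(x_\alpha^{j+1})=x_\alpha^j\quad\text{for }d(\alpha)<j<D,\qquad\mathrm{next}(x_\alpha^{d(\alpha)+1})=e_\alpha.$$
- *Safety condition.* $x_\top^D\to x_\theta^D$.

The entries are $e_\top=\top$ and $e_p=p$. For any other $\alpha$, write $d=d(\alpha)$ and set $e_\alpha=x_\top^d\land f_\alpha$, where:

| $\alpha$ | $f_\alpha$ |
|---|---|
| $\neg\beta$ | $\neg x_\beta^d$ |
| $\beta\lor\gamma$ | $x_\beta^d\lor x_\gamma^d$ |
| $\mathsf X\beta$ | $x_\beta^{d-1}$ |
| $\mathsf Y\beta$ | $x_\beta^{d+1}$ |
| $\beta\,\mathsf S\,\gamma$ | $x_\gamma^d\lor(x_\beta^d\land x_\alpha^{d+1})$ |
| $\beta\,\mathsf U^{[a,b]}\gamma$ | $\bigvee_{k=a}^{b}\big(x_\gamma^{d-k}\land\bigwedge_{l=0}^{k-1}x_\beta^{d-l}\big)$ |

By factoring out common conjuncts, we write the last formula with $O(M)$ symbols as

$$\bigwedge_{l=0}^{a-1}x_\beta^{d-l}\ \land\ \Big(x_\gamma^{d-a}\lor\big(x_\beta^{d-a}\land(x_\gamma^{d-a-1}\lor(x_\beta^{d-a-1}\land\cdots x_\gamma^{d-b}))\big)\Big).$$

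All the variables mentioned exist. An operand $\beta$ of $\alpha$ has $d(\beta)<d-M$, and it is read only at superscripts between $d-M$ and $d+1\le D$. The variables $x_\top^d$ and $x_\alpha^{d+1}$ exist because $0<d<D$.

**Proposition 2.** $\mathcal A(\theta)$ is a deterministic SSA of size $O(m^2M)$ that accepts exactly $\mathcal L(\mathsf G\theta)$.

*Proof.* Let $s_0s_1\cdots$ be the run on $\sigma$. We show by induction on $t$ that, for every variable,

$$s_t(x_\alpha^j)\text{ is true}\iff t\ge j\ \text{ and }\ \sigma,t-j\models\alpha.\tag{4}$$

For $t=0$ both sides are false, because $j\ge1$. Assume (4) at time $t$. Shifting increases $t$ and $j$ together, and so preserves (4). It remains to check the new entries. With $d=d(\alpha)$ and $i=t-d$, we must show that $e_\alpha$ is true at time $t$ iff $i\ge0$ and $\sigma,i\models\alpha$.

For $\top$ and propositions this is immediate, since $i=t$. In the other cases, the conjunct $x_\top^d$ is true iff $i\ge0$, so suppose $i\ge0$. By (4), each variable $x_\beta^{d-k}$ occurring in $f_\alpha$ is true iff $i+k\ge0$ and $\beta$ holds at $i+k$. Under this reading, the row for $\mathsf S$ is the expansion $\gamma\lor(\beta\land\mathsf Y(\beta\,\mathsf S\,\gamma))$ of $\beta\,\mathsf S\,\gamma$ at $i$, and every other row is the definition of $\sigma,i\models\alpha$. This proves (4).

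By (4), the state $s_t$ is safe iff $t<D$ or $\sigma,t-D\models\theta$. Hence all states of the run are safe iff $\sigma\in\mathcal L(\mathsf G\theta)$.

The height of $\theta$ is less than $m$, so $D\le(M+1)m$ and there are at most $(m+1)D=O(m^2M)$ variables. Every update has constant size, except for at most $m+1$ entries of size $O(M)$. ∎

**Theorem 1.** For every LTL$_{\mathsf{EBR}}$ formula $\chi$, one can build, in time polynomial in $n$ and $M$, a deterministic SSA of size $O(n^2M)$ that accepts exactly $\mathcal L(\chi)$.

*Proof.* Take $\mathcal A(\Theta(\chi))$ and apply Props. 1 and 2 with $m=O(n)$. The formulas of the automaton are read directly off the graph of $\Theta(\chi)$. ∎

**Corollary 1.** If $\chi$ has no constants, the automaton has size $O(n^2)$.

Since $n^2M\le n^3M^{\log_2n+1}$, these statements imply Theorem 1 and Corollary 1 of [4].

## V. Solving the game on the automaton

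The automaton reports violations with a delay. This has no effect on the game, because it accepts the same infinite words as the specification.

**Theorem 2.** Realizability of an LTL$_{\mathsf{EBR}}$ formula can be decided, and a strategy computed if one exists, in time $2^{O(n^2M)}$. The problem is therefore in 2EXPTIME when constants are written in binary. It is in EXPTIME when they are absent or written in unary.

*Proof.* Discard the propositions not occurring in $\chi$, so that $|\Sigma|\le n$. The automaton of Theorem 1 has $2^{O(n^2M)}$ states. Let $\delta$ be its transition function, let $W_0$ be its set of safe states, and put

$$W_{k+1}=\{s\in W_k:\ \forall u\subseteq\mathcal U\ \exists c\subseteq\mathcal C\ \ \delta(s,u\cup c)\in W_k\}.$$

This decreasing sequence reaches its limit $W$ in at most as many rounds as there are states, so $W$ is computable in time $2^{O(n^2M)}$. From a state of $W$, Controller can always answer so as to remain in $W\subseteq W_0$. From a state outside $W_k$, Environment can force an unsafe state within $k$ steps, by induction on $k$. Thus $\chi$ is realizable iff the initial state lies in $W$, and in that case remaining in $W$ is a winning strategy.

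For an input of length $N$ we have $n\le N$. Moreover, $M\le2^N$ with binary constants, and $M\le N$ in the other two cases. ∎

### Comparison with the original construction

The proof in the full version of [4] has three stages, and each is removed or shortened here.

*Pastification* is not needed, because the registers evaluate bounded future operators as they stand. Its size analysis goes with it. That analysis assumes operands of equal size, which is not the worst case: $k$ right-nested operators $\mathsf U^{[0,1]}$ produce $2^k$ copies of the innermost operand unless subformulas are shared. Our bound counts every symbol of the automaton and does not depend on that estimate.

*Canonization* works bottom-up, so it must consider how pairs of operators interact. It uses eight rules, including one that flattens arbitrarily long chains of releases, and seven auxiliary equivalences. Working top-down, we meet one operator at a time, and identities (2) and (3) handle all the nesting.

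*Monitoring* uses a binary counter, monitors for past formulas, and three kinds of error monitor. Here there is one kind of variable, and its correctness is the single statement (4).

## VI. Conclusions

The translation and complexity theorems for LTL$_{\mathsf{EBR}}$ follow from an induction on the formula and an induction on time. We close with three remarks.

First, the linear dependence on $M$ cannot be improved. For $\mathsf G(p\leftrightarrow\mathsf F^{[M,M]}q)$, the $2^M$ choices for the first $M$ values of $p$ force pairwise different continuations of $q$. Any deterministic SSA for this formula therefore has at least $M$ state variables.

Second, we counted $\mathsf X^k$ as $k$ nested operators, following its definition in [4]. The bounds also hold if it is a single operator with constant $k\le M$. It suffices to admit $\mathsf Y^k$ as well, and to use $P(\alpha,\mathsf X^k\phi)=P(\mathsf Y^k\alpha,\phi)$, $f_{\mathsf X^k\beta}=x_\beta^{d-k}$, $f_{\mathsf Y^k\beta}=x_\beta^{d+k}$, and $D=d(\theta)+M$.

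Third, the only property of the bounded layer that we used is finite horizon. Both theorems thus hold, with the same proofs, for the extension with past operators studied in [6]. The future layer may also be enlarged with $\psi\lor\phi$, through the clause $P(\alpha,\psi\lor\phi)=P(\alpha\land\neg\psi,\phi)$.

We have not implemented the construction, and its practical performance remains to be measured.
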